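# Stable solitary magnetic bubbles in ideal magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetic bubble is a compactly supported magnetostatic field confined by the uniform pressure of a surrounding conducting fluid, without walls, coils or gravity. Such equilibria have been studied since the 1950s, but the evidence for their three-dimensional stability has been numerical. We prove that stable bubbles exist. Our examples are thin rings made of two linked flux tubes bounded by current sheets. They satisfy the energy principle of ideal magnetohydrodynamics for all three-dimensional displacements, and they minimize magnetic energy among all volume-preserving deformations $C^1$-close to the identity. The critical perturbations are long waves, whose energy is of fourth order in the inverse aspect ratio. We determine its sign by treating the wave number as a continuous variable and locating all nearby zeros of two analytic dispersion functions, using rigid motions and a virial identity. As a consequence, there are stable periodic magnetostatic equilibria with zero mean field, isotropic mean stress and nonzero helicity.

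## §1. Introduction

This paper concerns the stability of compactly supported solutions of the *magnetostatic equations*
$$
\operatorname{div}(B\otimes B)=\nabla\big(p+\tfrac12|B|^2\big),\qquad \operatorname{div}B=0\quad\text{in }\mathbb R^3, \tag{1.1}
$$
which describe a perfectly conducting fluid at rest. By the virial theorem, a magnetic field cannot confine itself. It can, however, be confined by an ambient fluid of constant pressure $p_0>0$. We call such a solution a *magnetic bubble*. Bubbles have been proposed as models of ball lightning and of the radio cavities in clusters of galaxies [Sh, Br, GBL].

Their existence is well understood. Thin rings in a gaseous atmosphere were considered by Shafranov [Sh]. Since (1.1) is equivalent to the steady Euler system, exact smooth examples are provided by [Ga, CLV], and piecewise smooth ones by [DEP].

Stability is a different matter. Linking of field lines bounds the energy from below [Ar, FH]. Moffatt [M] argued on this basis that two linked flux tubes should relax to a state in which one sheathes the other, with a current sheet between them. A lower bound does not, however, produce an equilibrium or decide the stability of a given one. Gruzinov [Gr] computed axisymmetric bubbles and asked whether they are stable in three dimensions, describing his numerical evidence as tentative. Further simulations appear in [Br, SCB].

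The closest rigorous result we know is Abe's stability theorem for Chandrasekhar's force-free fields [A]. It concerns axisymmetric perturbations of fields that tend to a nonzero constant at infinity. In the periodic setting, the Beltrami fields once thought stable turn out to be typically unstable [EZYB]. Hosking, Schekochihin and Balbus [HSB] record as open whether any nontrivial periodic magnetostatic equilibrium is stable.

We show here that stable bubbles exist, and that they can be found among Moffatt's linked tubes.

*The configurations.* Let $\Omega_1$ be a solid torus with boundary $S_1$. Let $\Omega_2$ be the shell between $S_1$ and a larger torus $S_2$. Put $\Omega=\overline\Omega_1\cup\Omega_2$ and $S=S_1\cup S_2$. We take $B=B_j$ in $\Omega_j$ and $B=0$ outside $\Omega$, where

(E1) $\operatorname{div}B_j=0$ and $\operatorname{curl}B_j=0$ in $\Omega_j$, and $B_j$ is tangent to $\partial\Omega_j$;

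(E2) $|B_1|=|B_2|$ on $S_1$, and $|B_2|^2=2p_0$ on $S_2$.

Then (1.1) holds in the sense of distributions, with $p=0$ in $\Omega$ and $p=p_0$ outside. A constant may be added to $p$.

Let $\nu$ be the outward normal of each torus, and let $[\![\,\cdot\,]\!]$ denote the outer value minus the inner value. A displacement $\xi$ is *admissible* if it is smooth up to the boundary in each region and $\eta:=\xi\cdot\nu$ does not jump across $S$. For our configurations, the potential energy of linearized ideal magnetohydrodynamics [BFKK; GP, Ch. 6] is, up to a factor $\frac12$,
$$
W(\xi)=\sum_j\int_{\Omega_j}|\operatorname{curl}(\xi\times B_j)|^2+\int_S\sigma\eta^2,\qquad \sigma:=[\![\partial_\nu\tfrac12|B|^2]\!], \tag{1.2}
$$
plus a nonnegative compression term. Thus $W\ge0$ gives stability in the sense of the energy principle, for compressible and incompressible fluids alike.

For a finite deformation $Y$, the frozen-in field is $Y_*B=(DY\,B/\det DY)\circ Y^{-1}$. The corresponding enthalpy is
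$$
\mathcal E(Y)=\frac12\int|Y_*B|^2+p_0\,|Y(\Omega)|.
$$
Let $\mathcal R\subset L^2(S)$ be the space of normal components of infinitesimal rigid motions.

*Main result.*

**Theorem 1.1.** *There is $N_0$ with the following property. Let $p_0,\Phi_1,\Phi_2>0$, with $\Phi_2/\Phi_1\ge N_0$. Then (E1)–(E2) has an axisymmetric solution with analytic $S_1,S_2$, in which $B_1$ is toroidal with flux $\Phi_1$ and $B_2$ is poloidal with flux $\Phi_2$. For some $c,\delta>0$:*

*(i) Every admissible displacement satisfies*
$$W(\xi)\ge c\operatorname{dist}_{L^2(S)}(\eta,\mathcal R)^2.$$

*(ii) Every $C^1$ diffeomorphism with $\|Y-\mathrm{id}\|_{C^1}<\delta$ satisfies $\mathcal E(Y)\ge\mathcal E(\mathrm{id})$. Equality holds only if $Y_*B$ is a rigid image of $B$.*

*In particular, $B$ is a local minimizer of magnetic energy under volume-preserving deformations.*

No symmetry is imposed on $\xi$ or $Y$. All field lines are closed, and each line of $B_1$ links each line of $B_2$ once. The helicity is therefore $\pm2\Phi_1\Phi_2$.

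*Long waves.* Let the ring have radius $1/\varepsilon$ and cross-section of unit size. Equilibrium forces its net tension to vanish. Bending modes of wave number $k=n\varepsilon$ then have energy of order $\varepsilon^4$, and a direct expansion would have to be carried to that order.

Instead we let $k$ vary continuously and reduce the problem to two analytic functions $M_\pm(\varepsilon,k)$. They govern bending in and out of the plane of the ring. Rigid motions and a virial identity supply four zeros of each. A calculation for the straight tube shows that there are no others near the origin. Hence
$$
M_+=(k^2-\varepsilon^2)^2\,U_+,\qquad M_-=k^2(k^2-\varepsilon^2)\,U_-,\qquad U_\pm>0. \tag{1.3}
$$
The only negative values occur for $0<|k|<\varepsilon$, and such waves do not fit on the ring.

The use of symmetries and conservation laws to find the low-frequency form of a dispersion function is familiar from Evans function theory; see [OZ] for periodic waves. Our straight tube is the classical sharp-boundary pinch [KT], with the wall replaced by a free surface. Minimizing the field energy between ideal interfaces is the principle of multi-region relaxation [HHD].

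*Application.* Disjoint bubbles do not interact, and (1.2) is additive over them. Each has $\int B=0$. The tensors $\int B\otimes B$ of three congruent rings with mutually orthogonal axes sum to a multiple of the identity. Placing three such rings of the same handedness in each cell of a lattice gives the following answer to the question of [HSB], in the class of equilibria with current sheets.

**Corollary 1.2.** *There are triply periodic, piecewise analytic solutions of (1.1) with zero mean field, isotropic mean Maxwell stress and nonzero helicity per cell, for which $W\ge0$ on all compactly supported admissible displacements.*

*Discussion and open problems.* Our bubbles carry two current sheets. We do not decide whether a bubble with a smooth field can be stable, and in particular we do not treat the nonsingular profiles of [Gr]. Smoothing the inner sheet creates resonant surfaces, which would need a separate analysis. We also make no claim about global minimality or about the nonlinear evolution.

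**Plan of the paper.** Section 2 introduces a quadratic form on $S$ that bounds $W$ from below. Section 3 constructs the rings. Section 4 treats the straight limit and wave numbers bounded away from zero. Section 5 proves (1.3), and Section 6 completes the proof of Theorem 1.1.

## §2. Preliminaries

Fix a solution of (E1)–(E2) that is smooth up to the boundary in each region. A *test field* is a pair
$$
b_1=\gamma B_1+\nabla\varphi_1,\qquad b_2=\nabla\varphi_2,\qquad \gamma\in\mathbb R,\quad \varphi_j\in C^\infty(\overline\Omega_j),
$$
extended by zero outside $\Omega$. For $\eta\in L^2(S)$, define
$$
J(\eta,b)=\int_S\big(\sigma\eta^2+2\eta[\![B\cdot b]\!]\big)-\int_\Omega|b|^2,\qquad Q(\eta)=\sup_bJ(\eta,b). \tag{2.1}
$$
The value $Q=+\infty$ is allowed.

**Lemma 2.1.** *Every admissible $\xi$ satisfies $W(\xi)\ge Q(\xi\cdot\nu)$.*

**Proof.** The $b_j$ are curl-free, and $\nu\times(\xi\times B_j)=-\eta B_j$ on $S$. Integration by parts gives
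$$
\sum_j\int_{\Omega_j}\operatorname{curl}(\xi\times B_j)\cdot b_j=\int_S\eta[\![B\cdot b]\!]. \tag{2.2}
$$
Now use $|a|^2\ge2a\cdot b-|b|^2$. ∎

**Lemma 2.2.** *Let $X$ be an infinitesimal rigid motion. Put $\eta^X=X\cdot\nu$ and $b_j^X=-\nabla(X\cdot B_j)$. Then $(\eta^X,b^X)$ lies in the kernel of the quadratic form $J$. Consequently $b^X$ maximizes $J(\eta^X,\cdot)$, and $\eta^X$ lies in the kernel of $Q$.*

**Proof.** Since $\nabla X$ is antisymmetric and $\nabla B_j$ is symmetric,
$$b_j^X=B_j\cdot\nabla X-X\cdot\nabla B_j=\operatorname{curl}(X\times B_j).$$
By (2.2), the derivative of $J$ in $b$ vanishes at $(\eta^X,b^X)$.

Next, $B_j\cdot b_j^X=-X\cdot\nabla\frac12|B_j|^2$. By (E2), $[\![|B|^2]\!]$ is constant on each torus, so only the normal derivative contributes to the jump. Thus $[\![B\cdot b^X]\!]=-\sigma\eta^X$, and the derivative in $\eta$ vanishes too. ∎

Let $(R,\phi,Z)$ be cylindrical coordinates whose axis does not meet $\overline\Omega$.

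**Lemma 2.3.** $\displaystyle\int_\Omega R^{-2}(B_\phi^2-B_R^2)=0.$

**Proof.** The tensor $B\otimes B-(p-p_0+\frac12|B|^2)I$ is divergence-free and supported in $\overline\Omega$. Pair it with the trace-free tensor
$$\nabla(e_R/R)=R^{-2}(e_\phi\otimes e_\phi-e_R\otimes e_R).\qquad ∎$$

## §3. Existence of thin rings

Write
$$R=\varepsilon^{-1}+x,\qquad Z=y,\qquad \phi=\varepsilon s,\qquad h=1+\varepsilon x.$$
The Euclidean metric becomes $dx^2+dy^2+h^2ds^2$. Let $(r,\theta)$ be polar coordinates in the $(x,y)$-plane.

We seek $S_j$ with cross-section $\Gamma_j=\{r=\rho_j(\theta)\}$, where $\rho_j$ is even. Let $D_1,D_2,D$ be the cross-sections of $\Omega_1,\Omega_2,\Omega$. Define $\psi$ by
$$
\operatorname{div}(h^{-1}\nabla\psi)=0\ \text{ in }D_2,\qquad\psi=0\ \text{ on }\Gamma_1,\qquad\psi=1\ \text{ on }\Gamma_2, \tag{3.1}
$$
and set
$$
B_1=h^{-1}e_\phi,\qquad B_2=h^{-1}(-\psi_y\,e_R+\psi_x\,e_Z).
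$$
Then (E1) holds, and (E2) reads
$$
|\nabla\psi|^2=1\ \text{ on }\Gamma_1,\qquad h^{-2}|\nabla\psi|^2=2p_0\ \text{ on }\Gamma_2. \tag{3.2}
$$
This planar problem makes sense for small $\varepsilon$ of either sign.

**Proposition 3.1.** *Near $\varepsilon=0$, problem (3.1)–(3.2) has solutions $(\rho_1,\rho_2,p_0)\in(C^{4,1/2})^2\times\mathbb R$ depending analytically on $\varepsilon$. At $\varepsilon=0$,*
$$\rho_1=1,\qquad \rho_2=e,\qquad \psi=\log r,\qquad 2p_0=e^{-2}.$$

**Proof.** *Step 1: a modified problem.* Introduce a parameter $\rho$ near $1$ and an unknown $\lambda$. Require $\rho_1-\rho$ to be orthogonal to $1$ and $\cos\theta$. Replace the second condition in (3.2) by
$$
h^{-2}|\nabla\psi|^2=2p_0+\lambda x\quad\text{on }\Gamma_2. \tag{3.3}
$$
After pulling back to a fixed annulus, the two boundary conditions define an analytic map with values in the even functions of $(C^{3,1/2})^2$.

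We linearize in $(\rho_1,\rho_2,p_0,\lambda)$ at the stated solution, with $\rho=1$ and $\varepsilon=\lambda=0$. Put $t=\log r\in[0,1]$, and let $v$ be harmonic with boundary values $\dot\rho_j/\rho_j$. Then $\dot\psi=-v$, and the linearized map is
$$
\Big(-2(v_t+v)\big|_{t=0},\ \ -2e^{-2}(v_t+v)\big|_{t=1}-2\dot p_0-e\dot\lambda\cos\theta\Big).
$$
Up to nonzero factors, its principal part is the Dirichlet-to-Neumann operator. We have imposed two constraints and added two unknowns, so the map is Fredholm of index zero.

Consider an element of its kernel. In a Fourier mode $m\ge2$ we have $v=\alpha e^{mt}+\beta e^{-mt}$. The function $(m+1)\alpha e^{mt}-(m-1)\beta e^{-mt}$ vanishes at $t=0$ and $t=1$, so $v=0$. In the modes $m=0,1$, the constraints give $v(0)=0$, and the first equation gives $v_t(0)=0$. Again $v=0$, and then $\dot p_0=\dot\lambda=0$.

The implicit function theorem now gives a solution analytic in $(\rho,\varepsilon)$. By uniqueness, at $\varepsilon=0$ it is
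$$
\rho_1=\rho,\quad\rho_2=\rho e^{1/\rho},\quad\psi=\rho\log(r/\rho),\quad2p_0=e^{-2/\rho},\quad\lambda=0. \tag{3.4}
$$

*Step 2: removal of $\lambda$.* Multiply (3.1) by $\psi_x$ and integrate. This gives
$$
\Big(\oint_{\Gamma_2}-\oint_{\Gamma_1}\Big)h^{-1}|\nabla\psi|^2\nu_x\,d\ell=\varepsilon\int_{D_2}h^{-2}|\nabla\psi|^2 .
$$
Inserting the boundary conditions and applying the divergence theorem, we obtain
$$
\lambda\int_D(1+2\varepsilon x)=-\varepsilon T,\qquad T:=2p_0|D|+\int_{D_1}h^{-2}-\int_{D_2}h^{-2}|\nabla\psi|^2 .
$$
Here $T/2$ is the net tension of the tube. By (3.4), $T(\rho,0)=2\pi\rho(\rho-1)$, which has a simple zero at $\rho=1$. We may therefore solve $T=0$ analytically for $\rho=\rho(\varepsilon)$. Along this curve $\lambda=0$. ∎

For small $\varepsilon$, $\nabla\psi$ does not vanish on $\overline D_2$. By the regularity theorem of [KN], a $C^2$ free boundary for an analytic elliptic equation, with analytic Cauchy data and nonzero gradient, is analytic. Thus the $\Gamma_j$ are analytic, and $\psi$ is smooth up to the boundary.

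For $\varepsilon>0$ the fluxes are
$$\Phi_1=\int_{D_1}h^{-1}=\pi+O(\varepsilon),\qquad \Phi_2=2\pi/\varepsilon.$$
Their ratio takes every sufficiently large value. Rescaling the length and the field strength then gives any prescribed $p_0$ and $\Phi_1$. It remains to prove (i) and (ii) for these rings when $\varepsilon>0$ is small.

## §4. The straight limit

**Fourier decomposition.** Expand $\eta$ in the modes $e^{in\phi}=e^{iks}$, where $k=n\varepsilon$. We describe a mode by
$$u=(u_1,u_2),\qquad u_j=|\nabla\psi|\,\eta\big|_{\Gamma_j},$$
regarded as functions of $\theta$. Put
$$a_j(\varphi)=\int_{D_j}\big(h|\nabla\varphi|^2+k^2h^{-1}\varphi^2\big).$$
After the substitution $\varphi_1=i\varphi$, all coefficients in the $n$th mode of (2.1) are real. The resulting form is
$$
q_{\varepsilon,k}(u)=K_1(u)+K_2(u)+\sum_j\oint_{\Gamma_j}h\sigma|\nabla\psi|^{-2}u_j^2\,d\ell,
$$
where
$$
K_1(u)=\sup_\varphi\Big\{2k\oint_{\Gamma_1}h^{-1}u_1\varphi\,d\ell-a_1(\varphi)\Big\}\qquad(k\neq0), \tag{4.1}
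$$
$$
K_2(u)=\sup_\varphi\Big\{2\oint_{\Gamma_1}u_1\,d\varphi-2\oint_{\Gamma_2}u_2\,d\varphi-a_2(\varphi)\Big\}. \tag{4.2}
$$

Splitting off the constant part of $\varphi$ in (4.1) gives
$$
K_1(u)=\frac{\big(\oint_{\Gamma_1}h^{-1}u_1\,d\ell\big)^2}{\int_{D_1}h^{-1}}
+k^2\sup_{\int\varphi/h=0}\Big\{2\oint_{\Gamma_1}h^{-1}u_1\varphi\,d\ell-a_1(\varphi)\Big\}. \tag{4.3}
$$
This formula is also correct for $n=0$. In that case the first term comes from maximizing over the coefficient $\gamma$ of the test field.

Extend $q$ to complex $u$ as a Hermitian form, and let $u^{(n)}$ correspond to the $n$th Fourier coefficient of $\eta$. Parseval's identity gives
$$
Q(\eta)=\frac{2\pi}{\varepsilon}\sum_{n\in\mathbb Z}q_{\varepsilon,n\varepsilon}(u^{(n)}). \tag{4.4}
$$

From now on, $k$ is an independent real variable. By the trace theorem, $K_2(u)$ is finite exactly when $u\in\mathcal H:=H^{1/2}(\mathbb T)^2$.

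Pull the domains back to those at $\varepsilon=0$, by maps that preserve $\theta$ on the boundaries and depend analytically on $\varepsilon$. The linear term in (4.2) annihilates constants, so there too we may impose $\int\varphi/h=0$. Under this condition the $a_j$ are coercive modulo constants, even at $k=0$. It follows that $q_{\varepsilon,k}$ is a bounded form on $\mathcal H$, *analytic in $(\varepsilon,k)$ near the origin and even in $k$*.

**The case $\varepsilon=0$.** Here $\sigma=-1$ on $\Gamma_1$ and $\sigma=e^{-3}$ on $\Gamma_2$. The surface terms add up to $\int(u_2^2-u_1^2)\,d\theta$. The form is diagonal in the modes $e^{im\theta}$:
$$q_{0,k}(u)=2\pi\sum_mF_{m,k}(\hat u(m)).$$

**Lemma 4.1.** *For $z=(z_1,z_2)$ we have $F_{m,k}(z)\ge|z_2|^2-|z_1|^2$. Moreover,*
$$
F_{\pm1,k}(z)\ge\frac{3k^4}{(1+k^2)(4+k^2)}\,|z_1|^2, \tag{4.5}
$$
*and $F_{m,k}(z)\ge c|z|^2$ for all $m\ne\pm1$ and all $k$, with an absolute constant $c>0$.*

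**Proof.** The first bound holds because $K_1,K_2\ge0$. In view of it, the last assertion requires only a lower bound by $c|z_1|^2$. We may take $z$ real and $m\ge0$.

Trial potentials with radial factor $r^m$ show that $K_1$ contributes at least
$$
\frac{k^2}{m+k^2/(2m+2)}\,z_1^2. \tag{4.6}
$$
For $m=0$ this is $2z_1^2$, also at $k=0$ by (4.3). Hence $F_{0,k}(z)\ge|z|^2$.

Let $m\ge1$, and put $\kappa=k/m$ and $\Lambda(t)=1+\kappa^2e^{2t}$. The coefficient in (4.6) is at least $\kappa^2/(1+\kappa^2/4)$. The contribution of $K_2$ is
$$
\sup_f\Big\{2m\big(z_1f(0)-z_2f(1)\big)-\int_0^1(f'^2+m^2\Lambda f^2)\,dt\Big\}.
$$
The maximizer solves $f''=m^2\Lambda f$. Put $v=-f'/m$. Then $v(0)=z_1$, $v(1)=z_2$, and the maximum equals
$$
\int_0^1(m^2v^2+\Lambda^{-1}v'^2)\,dt. \tag{4.7}
$$

Set $G(t)=1+\kappa^2e^{2t}(1-t)$. One checks that $G^2-G'-\Lambda=(G-1)^2$. Therefore
$$
v^2+\frac{v'^2}{\Lambda}+\Big(\frac{v^2}G\Big)'=\frac1\Lambda\Big(v'+\frac{\Lambda v}G\Big)^2+\frac{(G-1)^2}{G^2}\,v^2\ge0 .
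$$
Integrating, we see that (4.7) is at least $z_1^2/(1+\kappa^2)-z_2^2$. Adding the other contributions gives
$$
F_{m,k}(z)\ge\Big(\frac{\kappa^2}{1+\kappa^2/4}-\frac{\kappa^2}{1+\kappa^2}\Big)z_1^2=\frac{3\kappa^4}{(1+\kappa^2)(4+\kappa^2)}\,z_1^2 .
$$
This proves (4.5). It also settles the case $m\ge2$, $|\kappa|\ge1/10$.

If $m\ge2$ and $|\kappa|\le1/10$, then $\Lambda\le10/9$. In this case (4.7) is at least
$$
\tfrac9{10}\int_0^1(4v^2+v'^2)\,dt\ge\tfrac95(\tanh2)\,z_1^2\ge\tfrac32z_1^2 ,
$$
so $F_{m,k}(z)\ge z_1^2/2$. ∎

**Proposition 4.2.** *For every $k_0>0$ there is $c>0$ such that, for all sufficiently small $\varepsilon$ and all $|k|\ge k_0$,*
$$q_{\varepsilon,k}(u)\ge c\|u\|_{L^2}^2.$$

**Proof.** For $\varepsilon=0$ this follows from Lemma 4.1. We use superscripts to indicate the value of $\varepsilon$.

On the fixed domains, $a_j^\varepsilon\le(1+C|\varepsilon|)a_j^0$ uniformly in $k$. The linear term in (4.2) does not depend on $\varepsilon$. The linear term in (4.1) is $2k\int u_1\varphi\,\omega\,d\theta$, where $\omega=h^{-1}d\ell/d\theta$. Extend $\omega$ to the disc so that $\omega=1+O(\varepsilon)$ in $C^1$. Since $|k|\ge k_0$,
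$$a_1^\varepsilon(\varphi/\omega)\le(1+C|\varepsilon|)\,a_1^0(\varphi),\qquad C=C(k_0).$$
Hence $K_j^\varepsilon\ge(1+C|\varepsilon|)^{-1}K_j^0$ for $j=1,2$.

The surface terms are bounded on $L^2$ and change by $O(\varepsilon)\|u\|^2_{L^2}$. Thus
$$
q_{\varepsilon,k}(u)\ge(1+C|\varepsilon|)^{-1}q_{0,k}(u)-C'|\varepsilon|\,\|u\|_{L^2}^2 ,
$$
which gives the claim. ∎

## §5. The long-wave dispersion functions

The rings are symmetric under $y\mapsto-y$. The subspaces $\mathcal H_+$ and $\mathcal H_-$ of even and odd functions of $\theta$ are therefore $q$-orthogonal. Define
$$
L_+u=\frac1\pi\int u_1\cos\theta\,d\theta\ \ \text{ on }\mathcal H_+,\qquad L_-u=\frac1\pi\int u_1\sin\theta\,d\theta\ \ \text{ on }\mathcal H_- .
$$

By Lemma 4.1, $q_{0,0}$ controls the $L^2$ norm on $\ker L_\pm$. At $k=0$, the quantity (4.7) is at least $c\,m|z|^2$. So $q_{0,0}$ controls the $\mathcal H$ norm there as well. By continuity, $q_{\varepsilon,k}$ is uniformly coercive on $\ker L_\pm$ for $(\varepsilon,k)$ near the origin.

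Consequently $q_{\varepsilon,k}$ has a unique minimizer $w_\pm(\varepsilon,k)$ on $\{u\in\mathcal H_\pm:L_\pm u=1\}$, and this minimizer is analytic in $(\varepsilon,k)$. We define the *dispersion functions*
$$M_\pm(\varepsilon,k)=q_{\varepsilon,k}(w_\pm).$$
They are analytic, and even in $k$. For $u\in\mathcal H_\pm$,
$$
q_{\varepsilon,k}(u)=M_\pm\,|L_\pm u|^2+q_{\varepsilon,k}\big(u-(L_\pm u)w_\pm\big). \tag{5.1}
$$
Since $\partial_kw_\pm\in\ker L_\pm$, we also have
$$
\partial_kM_\pm=(\partial_kq_{\varepsilon,k})(w_\pm). \tag{5.2}
$$

**Lemma 5.1.** *For small $\varepsilon>0$,*
$$
M_-(\varepsilon,0)=M_-(\varepsilon,\varepsilon)=0,\qquad M_+(\varepsilon,\varepsilon)=\partial_kM_+(\varepsilon,\varepsilon)=0 .
$$
*At each of these three zeros, the minimizer is the normal component of a complexified infinitesimal rigid motion.*

**Proof.** Apply Lemma 2.2 to the following fields.

| Motion | $X$ | $k$ | Coefficient of $\eta^X$ | Parity |
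|---|---|---|---|---|
| axial translation | $e_Z$ | $0$ | $\nu_y$ | odd |
| tilt | $\varepsilon\,(Re_Z-Ze_R-iZe_\phi)e^{i\phi}$ | $\varepsilon$ | $h\nu_y-\varepsilon y\nu_x$ | odd |
| lateral translation | $(e_R+ie_\phi)e^{i\phi}$ | $\varepsilon$ | $\nu_x$ | even |

Each gives a vector $u$ in the kernel of $q_{\varepsilon,k}$, with $L_\pm u=1+O(\varepsilon)$. Hence $w_\pm=u/L_\pm u$ and $M_\pm=0$.

It remains to evaluate (5.2) for the lateral translation. By Lemma 2.2, the maximizing potentials are $-X\cdot B_j$. In the notation of (4.1) and (4.2), they are
$$\varphi=-1/h\ \text{ in }D_1,\qquad \varphi=\psi_y/h\ \text{ in }D_2.$$
To differentiate (4.1) and (4.2) in $k$, we may hold the maximizers fixed. At $k=\varepsilon$ this gives
$$
(\partial_kq)(u)=-2\oint_{\Gamma_1}h^{-2}\nu_x\,d\ell-2\varepsilon\int_{D_1}h^{-3}-2\varepsilon\int_{D_2}h^{-3}\psi_y^2 .
$$
By the divergence theorem, the first term equals $4\varepsilon\int_{D_1}h^{-3}$. Therefore
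$$
(\partial_kq)(u)=2\varepsilon\Big(\int_{D_1}h^{-3}-\int_{D_2}h^{-3}\psi_y^2\Big)=2\varepsilon\int_Dh^{-1}(B_\phi^2-B_R^2).
$$
The volume element is $h\,dx\,dy\,ds$, and $R=h/\varepsilon$. The last integral thus vanishes by Lemma 2.3. ∎

**Theorem 5.2.** *Near $(\varepsilon,k)=(0,0)$, the factorization (1.3) holds with analytic $U_\pm$, and $U_\pm(0,0)\ge3\pi/4$.*

**Proof.** By analyticity, the identities of Lemma 5.1 hold for both signs of $\varepsilon$. Since $M_\pm$ are even in $k$:

- $M_+$ vanishes to second order on each of the lines $k=\pm\varepsilon$;
- $M_-$ vanishes on both of these lines, and to second order on $k=0$.

Dividing successively by the corresponding linear factors gives the factorization, with analytic quotients.

At $\varepsilon=0$ we have $M_\pm(0,k)=k^4U_\pm(0,k)$. On the other hand, Lemma 4.1 gives
$$M_\pm(0,k)\ge\frac{3\pi k^4}{(1+k^2)(4+k^2)}.$$
Let $k\to0$. ∎

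**Corollary 5.3.** *There is $c>0$ such that, for small $\varepsilon>0$ and all $\eta\in L^2(S)$,*
$$Q(\eta)\ge c\,\varepsilon^4\operatorname{dist}_{L^2(S)}(\eta,\mathcal R)^2.$$

**Proof.** Choose $k_0$ so that, for $|\varepsilon|,|k|\le k_0$, we have $U_\pm\ge1$ and $q_{\varepsilon,k}$ is uniformly coercive on $\ker L_\pm$. Proposition 4.2 handles the terms of (4.4) with $|n\varepsilon|\ge k_0$. For the remaining terms,
$$
M_+(\varepsilon,n\varepsilon)\ge\varepsilon^4(n^2-1)^2,\qquad M_-(\varepsilon,n\varepsilon)\ge\varepsilon^4n^2(n^2-1).
$$
Both lower bounds are at least $\varepsilon^4$, except at the zeros listed in Lemma 5.1 and their reflections in $k$. At those zeros $w_\pm$ corresponds to a rigid motion. Apply (5.1) and sum over $n$. ∎

## §6. Stability and local minimality

Part (i) of Theorem 1.1 follows from Lemma 2.1 and Corollary 5.3. For part (ii), we fix $\varepsilon$ and insert test fields directly into the nonlinear energy. This requires control of the test field on $S$.

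Call $b$ a *$d$-flat* test field if, within distance $d$ of $S$, its potentials are constant along the normals to $S$. For these fields we require only that $\varphi_j\in H^1(\Omega_j)$, with traces in $H^1$. We write $\|\cdot\|$ for the $L^2(S)$ norm; for $b$, it includes the traces from both sides.

**Lemma 6.1.** *There is $N$ such that, for every $\eta\in L^2(S)$ orthogonal to $\mathcal R$, some $N^{-1}$-flat test field satisfies*
$$\|b\|\le N\|\eta\|,\qquad J(\eta,b)\ge N^{-1}\|\eta\|^2.$$

**Proof.** Suppose that, for each large $N$, this fails for some unit vector $\eta^N\perp\mathcal R$. Along a subsequence, $\eta^N\rightharpoonup\eta\perp\mathcal R$. Put $\zeta^N=\eta^N-\eta$. Then $\|\zeta^N\|^2\to1-\|\eta\|^2$.

*The weak limit.* By Corollary 5.3, there is a test field $b^*$ with $J(\eta,b^*)\ge c\|\eta\|^2$. If $\eta=0$, take $b^*=0$. A smooth potential can be made constant along normals in a thin collar, with the same trace and an arbitrarily small change in $H^1$. So we may take $b^*$ to be $d$-flat for some $d>0$.

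*The oscillating part.* On $S_1$, the fields $B_1$ and $B_2$ are tangent, orthogonal and nonzero. Hence
$$A=(B_1\cdot\nabla)^2+(B_2\cdot\nabla)^2$$
is elliptic on $S_1$. By the maximum principle, $1-A:H^2\to L^2$ is invertible. Put
$$
v^N=(1-A)^{-1}\big(\zeta^N|_{S_1}\big),\qquad f_1^N=B_1\cdot\nabla v^N,\qquad f_2^N=-B_2\cdot\nabla v^N .
$$
Then $v^N\rightharpoonup0$ in $H^2$. So the $f_j^N$ are bounded in $H^1$ and tend to zero in $L^2$.

Let $d_N=\max(N^{-1},\|f_1^N\|,\|f_2^N\|)$. Extend $f_j^N$ into $\Omega_j$, constant along normals, and cut it off between the distances $d_N$ and $2d_N$. The gradients form an $N^{-1}$-flat test field $b^N$, which vanishes near $S_2$ and satisfies
$$
\|b^N\|\le C,\qquad\int_\Omega|b^N|^2\le Cd_N\to0,\qquad[\![B\cdot b^N]\!]=-Av^N=\zeta^N-v^N\ \text{ on }S_1 .
$$

Expanding (2.1) and using weak convergence, we obtain
$$
J(\eta^N,b^*+b^N)=J(\eta,b^*)+\int_{S_1}(\sigma+2)(\zeta^N)^2+\int_{S_2}\sigma(\zeta^N)^2+o(1).
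$$
Recall that $\sigma=-1+O(\varepsilon)$ on $S_1$ and $\sigma=e^{-3}+O(\varepsilon)$ on $S_2$. The right side therefore has a positive lower limit, while $\|b^*+b^N\|$ stays bounded. For large $N$, this contradicts the choice of $\eta^N$. ∎

**Proof of Theorem 1.1(ii).** *Step 1: normalization.* If $Y$ is $C^1$-close to the identity, then $Y(S)$ is a normal graph over $S$ of a function $\eta$ with small sup norm.

Compose $Y$ with the rigid motion $\exp(\sum\alpha_iX_i)$, where the $X_i\cdot\nu$ form a basis of $\mathcal R$. The derivative of $\eta$ in $\alpha_i$ is uniformly close to $X_i\cdot\nu$. By the inverse function theorem, a small choice of $\alpha$ makes $\eta\perp\mathcal R$. This does not change $\mathcal E(Y)$, and $Y$ remains close to the identity near $\overline\Omega$.

*Step 2: an exact identity.* Take $b$ from Lemma 6.1. Extend each $B_j$ to a smooth curl-free field near $\overline\Omega_j$, by extending its multivalued potential. Extend the $\varphi_j$ across $S$, constant along normals. Set $H_j=B_j+b_j$.

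The field $H_j$ is curl-free and $Y$ is close to the identity, so the one-form $Y^*H_j-H_j$ is exact on $\Omega_j$. Since $B_j$ is divergence-free and tangent to $\partial\Omega_j$,
$$
\int_{Y(\Omega_j)}Y_*B\cdot H_j=\int_{\Omega_j}B_j\cdot H_j .
$$
Completing the square gives
$$
\begin{aligned}
\mathcal E(Y)-\mathcal E(\mathrm{id})={}&\frac12\sum_j\int_{Y(\Omega_j)}|Y_*B-H_j|^2-\frac12\int_\Omega|b|^2\\
&+\int_S\int_0^{\eta}[\![p+\tfrac12|H|^2]\!]\,\mu\,d\tau\,dS .
\end{aligned}\tag{6.1}
$$
Here $\tau$ is the normal coordinate and $\mu=1+O(\tau)$ is its Jacobian. The bracket denotes the difference of the outer and inner extensions, with $H=0$ and $p=p_0$ for the exterior region.

*Step 3: expansion.* By (E2) and the definition of $\sigma$,
$$[\![p+\tfrac12|B|^2]\!]=\sigma\tau+O(\tau^2).$$
Let $\beta\in L^2(S)$ be the sum of $|\gamma|$ and the lengths of the surface gradients of the traces of the $\varphi_j$. The circulation of $b_1$ around the toroidal circles of $S_1$ determines $\gamma$. Hence $\|\beta\|\le C\|b\|\le CN\|\eta\|$.

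For $|\tau|\le N^{-1}$, flatness gives
$$
|b_j|\le C\beta,\qquad[\![B\cdot b]\!]=[\![B\cdot b]\!]\big|_{\tau=0}+O(|\tau|\beta).
$$
The last two terms of (6.1) therefore add up to at least
$$
\tfrac12J(\eta,b)-C\|\eta\|_{L^\infty}\big(\|\eta\|^2+\|\beta\|^2\big)\ge\frac1{4N}\|\eta\|^2,
$$
provided $\delta$ is small. Thus $\mathcal E(Y)\ge\mathcal E(\mathrm{id})$.

If equality holds, then $\eta=0$, and we may take $b=0$ in (6.1). That identity then gives $Y_*B=B$ for the normalized map $Y$. ∎
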